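\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\calH{\mathcal{H}}
\newcommand\calZ{\mathcal{Z}}
\newcommand\weakto{\rightharpoonup}
\newcommand\supp{\mathop{\mathrm{supp}}}
\newcommand\Id{\mathrm{Id}}
\newcommand\id{\mathrm{id}}
\newcommand\loc{{\mathrm{loc}}}
\newcommand\eps{\varepsilon}
\newcommand{\LL}{\,\hbox{\vrule width.2pt
\vbox to7pt{\vfill \hrule width7pt height.2pt}}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\LARGE A short proof of the density\\[2mm] of polyhedral partitions\\[7mm]}
\begin{minipage}[c]{0.8\textwidth}
\centerline{\bf Abstract}
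Braides, Conti and Garroni proved that a finite Caccioppoli partition of a
Lipschitz set is, after a small $C^1$ deformation, close in the $BV$ norm to a
polyhedral partition. We give a short proof of this theorem. We flatten most of
the interfaces, cut the domain along them, and treat each piece by the classical
scalar method of smoothing and taking level sets. This method loses a constant
factor inside the pieces, where almost no interface is left, and loses nothing
on their boundaries. The argument involves no blow-up, no adapted mesh and no
extension of the partition.
\end{minipage}
\end{center}

\section{Introduction}
Upper bounds for $\Gamma$-limits of interfacial energies are usually proved
first for flat interfaces and then extended by density. For problems with
several phases, which are set on Caccioppoli partitions \cite{AB}, one therefore
needs to approximate a partition in energy by polyhedral ones. Braides, Conti
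and Garroni \cite{BCG} obtained an approximation which serves all continuous
surface energies at once: up to a diffeomorphism close to the identity, the
error is small in the $BV$ norm. The purpose of this note is to give a simpler
proof of their theorem, in its full generality.

The proof in \cite{BCG} starts by extending the partition to $\R^n$, by a
reflection along a regularized normal field. A blow-up of the jump set and of
the traces, combined with Vitali's covering theorem, gives a deformation which
turns most of the interfaces into flat polyhedra. One then builds a fine Voronoi
tessellation whose faces contain these polyhedra, interpolating between lattices
with different orientations, and selects the majority phase in each cell. The
shape of the cells and the number of their faces have to be controlled, because
the error is estimated by Poincar\'e and trace inequalities with uniform
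constants.

There is a much cheaper way to produce polyhedral partitions: number the phases
$0,\dots,m$, approximate the resulting scalar function by a piecewise-affine
one, and round it back to the integers. This procedure is discarded in
\cite{BCG}, since it replaces an interface between the phases $0$ and $2$ by two
interfaces enclosing a layer of phase $1$. We observe that it has nevertheless
two good properties. It increases the area of the interfaces at most by a factor
\emph{independent of the domain}. Moreover, it \emph{recovers the boundary
values} in the limit, because the scalar functions converge strictly in $BV$.

We therefore apply it after cutting the domain into finitely many Lipschitz
pieces, in such a way that almost all interfaces lie on the cuts. The first
property controls the error inside the pieces, and the second one the error on
the cuts. The sizes and shapes of the pieces play no role, so that we may simply
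cut along hyperplanes. The only task left to the deformation is to move most of
the jump set into finitely many hyperplanes. This does not involve the values of
the partition, and is achieved by an explicit formula.

Several ingredients come from earlier work. The plan of flattening first and
treating the remainder by a rough estimate is that of Federer's approximation
theorem \cite[4.2.19--4.2.20]{Federer} and of \cite{BCG}. From them we also take
the device of cutting off the difference between a graph and its tangent plane,
which we use on a regular grid instead of a Vitali covering. Approximations
which lose a constant factor are turned into sharp ones, by applying them away
from the main part of the jump set, by Chambolle \cite{Chambolle} in $SBD$ and
by Conti, Focardi and Iurlano \cite{CFI} in $SBV$; see also
\cite[Sect.~4]{BeChGo} for pure-jump functions. The theorem in \cite{CFI} covers
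a much larger class of functions, by a longer two-scale construction, and yields
bilipschitz deformations which preserve the domain. Polyhedral approximations of
partitions for particular energies appear in \cite{Baldo,CP}, and the case of a
single set in a nonsmooth container is studied in \cite{CCLPS}.

\section{The approximation theorem and its proof}
Let $\Omega\subset\R^n$ be open and let $\calZ\subset\R^N$ be a finite set of
labels. By a \emph{partition} of $\Omega$ we mean a function
$u\in SBV_\loc(\Omega;\calZ)$ with $|Du|(\Omega)<\infty$. We write $J_u$,
$\nu_u$ and $u^\pm$ for its jump set, normal and one-sided traces. A subset of
$\Omega$ is \emph{polyhedral} if it differs by an $\calH^{n-1}$-null set from
the intersection of $\Omega$ with a finite union of $(n-1)$-dimensional
simplexes. A \emph{Lipschitz set} is an open set which, near each boundary point
and in suitable coordinates, is the subgraph of a Lipschitz function. It need
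not be bounded.

The following is \cite[Th.~2.1]{BCG}, with a few additions which the proof gives
at no cost.

\begin{theorem}\label{theorem}
Let $u$ be a partition of a Lipschitz set $\Omega\subset\R^n$ with compact
boundary. There exist partitions $u_j\in SBV_\loc(\Omega;\calZ)$ with polyhedral
jump sets, and $C^1$ diffeomorphisms $f_j$ of $\R^n$ onto itself, such that
$u_j\to u$ in $L^1_\loc$, $Du_j\weakto Du$ as measures, and
\[
 \|f_j-\id\|_{W^{1,\infty}(\R^n)}\to0,\qquad
 |D(u\circ f_j)-Du_j|(\Omega)\to0 .
\]
In addition, $\|u_j-u\|_{L^1(\Omega)}\to0$, $|Du_j|(\Omega)\to|Du|(\Omega)$, and
each $f_j$ is the identity outside a compact subset of $\Omega$.
\end{theorem}

If $n=1$ the set $J_u$ is finite and there is nothing to prove, so we assume
$n\ge2$. The letter $c$ denotes constants depending only on $n$ and $\calZ$.

We recall the textbook facts that will be used, besides the coarea formula and
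the isoperimetric inequality. For a partition $u$ one has
$|Du|=|u^+-u^-|\calH^{n-1}\LL J_u$, and $\calH^{n-1}$-almost all of $J_u$ is
covered by countably many rotated graphs of functions in $C^1(\R^{n-1})$
\cite[Th.~3.78 and Sect.~2.9]{AFP}. A $C^1$ diffeomorphism $\Phi$ of $\Omega$
onto itself transports jump sets and traces. Hence, if $\Phi$ is $L$-Lipschitz,
\begin{equation}\label{eqchange}
 |D(u\circ\Phi^{-1})|(B)\le L^{n-1}|Du|(\Phi^{-1}(B))
 \quad\text{for all Borel sets }B\subset\Omega .
\end{equation}
Let now $V$ be a Lipschitz set with compact boundary. We write
$\|s\|_{BV(V)}:=\|s\|_{L^1(V)}+|Ds|(V)$, and say that $s_k\to s$
\emph{strictly} if $s_k\to s$ in $L^1(V)$ and $|Ds_k|(V)\to|Ds|(V)$.
\begin{itemize}
\item[(A)] Every $s\in BV(V)$ is the strict limit in $V$ of continuous
piecewise-affine functions with compact support in $\R^n$. Indeed, $W^{1,1}(V)$
is strictly dense in $BV(V)$ \cite[Th.~3.9]{AFP}, the restrictions of functions
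in $C_c^\infty(\R^n)$ are dense in $W^{1,1}(V)$ \cite[Th.~3.22]{AF}, and these
functions can be interpolated on fine uniform triangulations.
\item[(B)] The trace operator $T:BV(V)\to L^1(\partial V)$ is continuous under
strict convergence \cite[Th.~3.88]{AFP}. The extension by zero of any
$\zeta\in BV(V;\R^N)$ satisfies
$|D(\zeta\chi_V)|(\R^n)=|D\zeta|(V)+\|T\zeta\|_{L^1(\partial V)}$
\cite[Th.~3.87]{AFP}.
\end{itemize}

We call $p:\R^n\to\calZ$ a \emph{polyhedral map} if it is constant outside a
bounded set and locally constant outside a finite union of hyperplanes. These
hyperplanes divide $\R^n$ into finitely many convex cells, and $J_p$ is, up to a
null set, the union of some of their bounded faces. Thus $p$ restricts to a
partition of $\Omega$ with polyhedral jump set.

\begin{proof}[Proof of Theorem \ref{theorem}]
Fix $\eps\in(0,1/2)$.

\smallskip
\emph{Step $1$. We move most of the jump set into finitely many hyperplanes.}

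By the inner regularity of $|Du|$ there are disjoint compact sets
$K_1,\dots,K_M\subset\Omega$, each contained in a $C^1$ graph, with
$|Du|(\Omega\setminus\bigcup_iK_i)<\eps$. Choose $\psi_i\in C^1_c(\Omega)$ with
disjoint supports and $\psi_i=1$ on $K_i$.

Consider one index $i$, and use coordinates $x=(x',x_n)$ in which
$K_i\subset\{x_n=g(x')\}$, with $g\in C^1(\R^{n-1})$. Let
$\eta,\delta\in(0,1/2)$, and fix $\varphi\in C^1_c((0,1)^{n-1})$, depending only
on $\eta$, with $\varphi=1$ on $[\eta,1-\eta]^{n-1}$. Writing
$\ell_q(x'):=g(q)+Dg(q)(x'-q)$, we set
\[
 h_i(x):=\psi_i(x)\sum_{q\in\delta\Z^{n-1}}
 \varphi\Bigl(\frac{x'-q}{\delta}\Bigr)\bigl(\ell_q(x')-g(x')\bigr)\,e_n .
\]
At each point at most one term of the sum is nonzero. If $x\in K_i$ and
$x'\in q+\delta[\eta,1-\eta]^{n-1}$, then $x+h_i(x)=(x',\ell_q(x'))$. These
points are therefore sent by $\id+h_i$ into a finite union of hyperplanes $H_i$.
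The other points of $K_i$ project into at most $C\delta^{1-n}$ cells of the
grid, and in each of them into a set of measure at most $2n\eta\delta^{n-1}$.
As $g$ is locally Lipschitz and $|Du|\le c\calH^{n-1}$, their $|Du|$-measure is
at most $C'\eta$, with $C$ and $C'$ independent of $\eta$ and $\delta$. We fix
$\eta$ so that $C'\eta\le\eps/M$.

Now let $\delta\to0$. Since $Dg$ is uniformly continuous on bounded sets, we
have $|\ell_q-g|=o(\delta)$ and $|D\ell_q-Dg|=o(1)$ on $q+\delta[0,1]^{n-1}$,
uniformly over the cells which meet the projection of $\supp\psi_i$. Hence
$h_i\to0$ in $C^1(\R^n;\R^n)$.

For small $\delta$ the function $h:=\sum_ih_i$ thus satisfies $|h|+|Dh|\le\eps$.
Then $\Phi:=\id+h$ is a $C^1$ diffeomorphism of $\R^n$. It is the identity
outside the compact set $S:=\bigcup_i\supp\psi_i\subset\Omega$, so it maps each
of $S$ and $\Omega$ onto itself. We define $f:=\Phi^{-1}$ and $v:=u\circ f$. The
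set $S$ does not depend on $\delta$, and approximating $u$ in $L^1(S)$ by
continuous functions shows that $\|v-u\|_{L^1(\Omega)}\to0$ as $\delta\to0$. We
can therefore fix $\delta$ so that
\begin{equation}\label{eqf}
 |f-\id|\le\eps,\qquad|Df-\Id|\le2\eps,\qquad\|v-u\|_{L^1(\Omega)}\le\eps .
\end{equation}
Let $H:=\bigcup_iH_i$. By construction
$|Du|(\Omega\setminus\Phi^{-1}(H))\le2\eps$, and \eqref{eqchange} gives
\begin{equation}\label{eqv}
 |Dv|(\Omega\setminus H)\le c\eps,\qquad
 |Dv|(\Omega)\le(1+\eps)^{n-1}|Du|(\Omega).
\end{equation}

\smallskip
\emph{Step $2$. We cut $\Omega$ into Lipschitz pieces containing almost no
interface.}

To keep the cuts away from $\partial\Omega$, we choose finitely many open cubes
$Q_l$, with disjoint closures contained in $\Omega$, such that
$|Dv|(\Omega\setminus\bigcup_lQ_l)<\eps$. To find them, translate the dyadic
grid so that all its hyperplanes are $|Dv|$-null (only countably many
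translations are excluded in each coordinate), write $\Omega$ as a union of
non-overlapping dyadic cubes, keep a large finite number of them, and shrink
these slightly.

Let $V_0:=\Omega\setminus\bigcup_l\overline Q_l$, and let $V_1,\dots,V_R$ be the
connected components of $(\bigcup_lQ_l)\setminus H$. The boundary of $V_0$ is
the disjoint union of $\partial\Omega$ and the $\partial Q_l$, and the other
pieces are bounded open convex polyhedra. Hence the $V_a$ are disjoint Lipschitz
sets with compact boundary, which cover almost all of $\Omega$. By \eqref{eqv},
\begin{equation}\label{eqpieces}
 \sum_{a=0}^R|Dv|(V_a)\le\eps+|Dv|(\Omega\setminus H)\le c\eps .
\end{equation}

\smallskip
\emph{Step $3$. We approximate on each piece and add up.}

Lemma \ref{lemmaround} below, applied to $v$ on $V_a$ with $\sigma:=\eps/(R+1)$,
gives polyhedral maps $p_a$ with
$\|(v-p_a)\chi_{V_a}\|_{BV(\R^n)}\le c|Dv|(V_a)+\sigma$. Set $w:=p_a$ on $V_a$
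for $a\ge1$, and $w:=p_0$ on the rest of $\R^n$. This is again a polyhedral map,
and $v-w=\sum_a(v-p_a)\chi_{V_a}$ almost everywhere in $\Omega$. The triangle
inequality and \eqref{eqpieces} yield
\[
 \|u\circ f-w\|_{BV(\Omega)}\le c\sum_{a=0}^R|Dv|(V_a)+\eps\le c\eps .
\]

Let $f_j$ and $u_j$ be the maps $f$ and $w|_\Omega$ obtained for
$\eps=1/(j+2)$. The last estimate and \eqref{eqf} give the two limits displayed
in the statement, as well as $\|u_j-u\|_{L^1(\Omega)}\to0$. With \eqref{eqv} we
also obtain $\limsup_j|Du_j|(\Omega)\le|Du|(\Omega)$. This implies
$Du_j\weakto Du$ and, by lower semicontinuity,
$|Du_j|(\Omega)\to|Du|(\Omega)$.
\end{proof}

As in \cite{BCG}, the theorem implies approximation in energy.

\begin{corollary}
The sequence in Theorem \ref{theorem} can be chosen so that
\[
 \int_{J_{u_j}}\theta(\nu_{u_j},u_j^+,u_j^-)\,d\calH^{n-1}\to
 \int_{J_u}\theta(\nu_u,u^+,u^-)\,d\calH^{n-1}
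\]
for every continuous $\theta:S^{n-1}\times\calZ\times\calZ\to\R$ with
$\theta(\nu,z,z')=\theta(-\nu,z',z)$.
\end{corollary}

\begin{proof}
We may assume that the labels are orthonormal, since the original ones are then
recovered by a linear map. In this case the unit matrix
$(z-z')\otimes\nu/\sqrt2$, $z\ne z'$, determines $(\nu,z,z')$ up to the exchange
with $(-\nu,z',z)$. The energy can thus be written as
$\int_\Omega F(Du/|Du|)\,d|Du|$ with $F$ continuous on the unit sphere. By
Reshetnyak's theorem \cite[Th.~2.39]{AFP}, such integrals converge whenever
$Du_j\weakto Du$ and $|Du_j|(\Omega)\to|Du|(\Omega)$.
\end{proof}

It remains to prove the rounding lemma of Step 3.

\begin{lemma}\label{lemmaround}
Let $v$ be a partition of a Lipschitz set $V\subset\R^n$ with compact boundary,
and let $\sigma>0$. There is a polyhedral map $p$ such that
\[
 \|(v-p)\chi_V\|_{BV(\R^n)}\le c|Dv|(V)+\sigma,
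\]
where $c$ depends only on $\calZ$.
\end{lemma}

\begin{proof}
Number the labels $z_0,\dots,z_m$ so that $\{v\ne z_0\}$ has finite volume. If
$V$ is bounded any order will do. Otherwise $V$ contains the complement of a
ball $B$, and we choose $z_0$ so that $\{v=z_0\}\setminus B$ has infinite
volume. This set has finite perimeter in $\R^n$, so its complement has finite
volume by the isoperimetric inequality \cite[Th.~3.46]{AFP}.

Define $s:=i$ on $\{v=z_i\}$, and fix a Lipschitz curve $\gamma:\R\to\R^N$ with
$\gamma(i)=z_i$ for $i=0,\dots,m$. Then $s\in BV(V)$, $|Ds|\le c|Dv|$ and
$v=\gamma(s)$. Let $g_k\to s$ be the piecewise-affine functions given by (A),
and let $\tau_k\in(0,1/2)$ tend to zero so slowly that
$\|g_k-s\|_{L^1(V)}/\tau_k\to0$. By the coarea formula,
\[
 \int_0^1\sum_{i=0}^{m-1}|D\chi_{\{g_k>i+t\}}|(V)\,dt\le|Dg_k|(V).
\]
Hence there is $t_k\in(\tau_k,1-\tau_k)$ such that
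\[
 s_k:=\sum_{i=0}^{m-1}\chi_{\{g_k>i+t_k\}}
 \qquad\text{satisfies}\qquad
 |Ds_k|(V)\le\frac{|Dg_k|(V)}{1-2\tau_k}.
\]
We have $s_k=s$ wherever $|g_k-s|\le\tau_k$, so that
$\|s_k-s\|_{L^1(V)}\le m\|g_k-s\|_{L^1(V)}/\tau_k\to0$. By lower semicontinuity
$s_k\to s$ strictly, and (B) gives $Ts_k\to Ts$ in $L^1(\partial V)$.

The functions $p_k:=\gamma(s_k)$ take values in $\calZ$, and they are polyhedral
maps because $g_k$ is piecewise affine with compact support. Since $\gamma$ is
Lipschitz, we have $|Dp_k|\le c|Ds_k|$ and $|v-p_k|\le c|s-s_k|$, and the latter
inequality passes to the traces. By the second part of (B),
\begin{align*}
 \|(v-p_k)\chi_V\|_{BV(\R^n)}\le{}&|Dv|(V)+c|Ds_k|(V)\\
 &+c\|s-s_k\|_{L^1(V)}+c\|Ts-Ts_k\|_{L^1(\partial V)} .
\end{align*}
The right-hand side converges to $|Dv|(V)+c|Ds|(V)\le c|Dv|(V)$, and we take
$p:=p_k$ with $k$ large.
\end{proof}

\begin{remark}\rm
The geometry of $V$ affects how large $k$ has to be, but not the constant $c$.
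This is why the pieces in Step 2 may be arbitrarily thin and may have
arbitrarily many faces.
\end{remark}

\end{document}
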